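\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Perfect unary forms and unit reducibility in totally real orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of growth of the number of classes of perfect unary forms over totally real orders of a fixed degree $n$. Up to constants, this number lies between $R/(\log\Delta)^{n-1}$ and $R$, where $R$ is the regulator and $\Delta$ is the discriminant, and both bounds are attained in every degree. We also construct infinitely many unit reducible orders of every degree and find all their perfect unary forms. Infinitely many of these orders are maximal if $n=4$, and for every $n$ if the $abc$ conjecture holds.
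\end{abstract}

\maketitle

\section{Introduction}

A positive definite quadratic form is called \textit{perfect} if it is determined by its minimum on non-zero integral vectors together with the vectors attaining this minimum. Such forms first appeared in the search for the densest lattice packings of spheres. In 1908, Voronoi \cite{Vo} proved that they fall into finitely many classes in each dimension and based a reduction theory on them. Koecher \cite{Ko} later developed this theory in a setting which includes forms over number fields.

Over $\Z$, the number of classes is studied as a function of the dimension; bounds for it were obtained, among others, by Bacher \cite{Ba} and van Woerden \cite{vW}. Over a totally real field $K$, the counting problem is non-trivial already in one variable. Here we consider the \textit{unary forms} $x\mapsto\Tr(yx^2)$, where $y$ is totally positive and $x$ runs over the ring of integers $\O_K$ or, more generally, over an order $\O\subseteq\O_K$. Let $P(\O)$ be the number of perfect unary forms up to scaling and multiplication of $x$ by units (precise definitions are given in Section \ref{Sec:Prelim}).

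Yasaki \cite{Ya} computed $P(\O_K)$ for many real quadratic fields, and his work was continued by Leibak, Porter and Ling \cite{LPL}. For an arbitrary degree, Porter and Mendelsohn \cite{PM} bounded $P(\O_K)$ by the discriminant multiplied by a factor depending on the degree and on the units of $K$. Recently, de la Torre Dur\'an \cite{To} gave bounds in terms of the discriminant for perfect forms in any number of variables. These results leave open how $P(\O)$ actually grows. Our first theorem answers this question for orders of any fixed degree.

\begin{theorem}\label{thm:count}
For every $n\geq 2$ there are constants $c_1,c_2>0$ such that every totally real order $\O$ of degree $n$, discriminant $\Delta$ and regulator $R$ satisfies
\[
c_1\frac{R}{(\log\Delta)^{n-1}}\leq P(\O)\leq c_2R.
\]
Both bounds are sharp in every degree: there are infinitely many orders with $P(\O)\asymp R/(\log\Delta)^{n-1}$, and infinitely many with $P(\O)\asymp R\asymp\sqrt{\Delta}$.
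\end{theorem}

In particular, $P(\O_K)=\Delta^{1/2+o(1)}/h$ for fields of a fixed degree, where $h$ is the class number (see Corollary \ref{cor:class}).

Closely related is the following notion, introduced in \cite{LPL} for maximal orders. An order is \textit{unit reducible} if every unary form attains its minimum at a unit, and a field is unit reducible if its ring of integers is. Leibak, Porter and Ling found infinite families of such fields in degrees $2$ and $3$. Cyclotomic fields and their real subfields were examined by Porter, Sarti, Ling and Leibak \cite{PSLL}, who showed that only finitely many cyclotomic fields are unit reducible. As far as we know, no examples of large degree have been given. We will prove that unit reducible orders exist in all degrees, under a condition which does not depend on the degree.

\begin{theorem}\label{thm:reducible}
Let $n\geq 2$, let $a_1,\dots,a_n$ be integers with $|a_i-a_j|\geq 6$ for $i\neq j$, and let $\rho$ be a root of
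\[
(x-a_1)(x-a_2)\cdots(x-a_n)-1.
\]
Then $\Z[\rho]$ is a totally real order of degree $n$ in which every minimal vector of every unary form is a unit. Moreover, $P(\Z[\rho])=(n-1)!$.
\end{theorem}

To pass from orders to fields, we need square-free values of polynomials. Here our answer is only partial, since for $n\geq 5$ it is conditional.

\begin{theorem}\label{thm:fields}
There are infinitely many unit reducible totally real quartic fields $K$ with $P(\O_K)=6$. If the $abc$ conjecture holds, then for every $n\geq 2$ there are infinitely many unit reducible totally real fields $K$ of degree $n$ with $P(\O_K)=(n-1)!$.
\end{theorem}

The $abc$ conjecture is used nowhere else. Note also that our examples attaining the upper bound in Theorem \ref{thm:count} are not maximal orders.

We fix notation and prove two basic lemmas in Section \ref{Sec:Prelim}. The inequalities of Theorem \ref{thm:count} are derived in Section \ref{Sec:Bounds}. Section \ref{Sec:ABC} deals with the orders from Theorem \ref{thm:reducible}; we describe their perfect forms there and deduce Theorem \ref{thm:fields}. Finally, in Section \ref{Sec:Many}, we construct orders with many perfect forms and finish the proof of Theorem \ref{thm:count}.

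\section{Preliminaries}\label{Sec:Prelim}

Throughout, $K$ is a totally real field of degree $n\geq 2$ with embeddings $\sigma_1,\dots,\sigma_n$, and $\O$ is an order in $K$ with discriminant $\Delta$ and regulator $R$. We identify $x\in K$ with $(\sigma_1(x),\dots,\sigma_n(x))\in\R^n$, so that $\O$ is a lattice of covolume $\sqrt{\Delta}$. Vectors are multiplied coordinatewise, and $\Tr$ and $N$ denote the sum and the product of the coordinates. Unless stated otherwise, the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $n$.

For $y\in\R^n$, put
\[
Q_y(x)=\Tr(yx^2)=\sum_{i=1}^n y_i\sigma_i(x)^2.
\]
By a \textit{unary form}, we mean a vector $y\in\R_{>0}^n$. Its \textit{minimum} $\mu(y)$ is the least value of $Q_y$ on $\O\setminus\{0\}$, and $\Min(y)$ is the set of \textit{minimal vectors}, i.e., of those $x\in\O$ for which $Q_y(x)=\mu(y)$. The form $y$ is \textit{perfect} if the squares of its minimal vectors span $\R^n$. In that case, $y/\mu(y)$ lies in $K$ and is determined by $n$ suitable minimal vectors. The forms $y$ and $\lambda u^2y$ with $\lambda>0$ and $u\in\O^{\times}$ belong to the same \textit{class}; note that $\Min(\lambda u^2y)=u^{-1}\Min(y)$. The number of classes of perfect forms is $P(\O)$.

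The next two lemmas are standard in Voronoi's theory (compare \cite{Ko,Vo}), and we include their short proofs.

\begin{lemma}\label{lem:local}
For every unary form $y$ there is a set $S\subset\O\setminus\{0\}$ with at most $7^n$ elements such that $\Min(y')\subseteq S$ whenever $e^{-1}\leq y_i'/y_i\leq e$ for all $i$. In particular, at most $7^{n^2}$ of these forms $y'$ are perfect, up to scaling.
\end{lemma}

\begin{proof}
Let $S=\{x\in\O\setminus\{0\};\;Q_y(x)\leq e^2\mu(y)\}$. If $x\in\Min(y')$, then
\[
Q_y(x)\leq eQ_{y'}(x)=e\mu(y')\leq e^2\mu(y).
\]
In the norm $\sqrt{Q_y/\mu(y)}$, the open balls of radius $1/2$ around the points of $S$ are disjoint and lie in a ball of radius $e+1/2$. Hence $|S|\leq(2e+1)^n\leq 7^n$.
\end{proof}

By this lemma, the set of forms having a unit among their minimal vectors is closed in $\R^n_{>0}$. Thus, in the definition of unit reducibility, it does not matter whether $y$ runs over $\R_{>0}^n$ or only over the totally positive elements of $K$.

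We will also work with the closed convex set
\[
\mathcal R=\{y\in\R^n;\;Q_y(x)\geq 1\text{ for all }x\in\O\setminus\{0\}\}.
\]
It is contained in $\R_{>0}^n$. Indeed, by Minkowski's theorem, there are non-zero $x\in\O$ with all the coordinates except the $i$-th one arbitrarily small, which rules out $y_i\leq 0$.

\begin{lemma}\label{lem:perfect}
Every minimal vector of a unary form is a minimal vector of some perfect unary form.
\end{lemma}

\begin{proof}
If $x$ is a minimal vector of some form, then $\mathcal F=\{y\in\mathcal R;\;Q_y(x)=1\}$ is a non-empty closed convex set containing no line. Therefore it has an extreme point $y$, and clearly $x\in\Min(y)$. Suppose that $y$ is not perfect, and choose $z\neq 0$ such that $Q_z$ vanishes on $\Min(y)$. For small $s>0$, the minimal vectors of $y\pm sz$ lie in the finite set $S$ from Lemma \ref{lem:local}, and both these forms are at least $1$ on $S$. Thus $y\pm sz\in\mathcal F$, which is a contradiction.
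\end{proof}

Finally, let $H=\{t\in\R^n;\;\Tr(t)=0\}$ and $\Log(x)=(\log|\sigma_i(x)|)_i$. The lattice $\Lambda=2\Log(\O^{\times})$ has covolume $2^{n-1}\sqrt{n}\,R$ in $H$, and the map $t\mapsto e^t=(e^{t_1},\dots,e^{t_n})$ identifies $H/\Lambda$ with the set of all classes of unary forms.

\section{Bounds on the number of perfect forms}\label{Sec:Bounds}

The upper bound is obtained by covering $H/\Lambda$ with small balls.

\begin{prop}\label{prop:upper}
We have $P(\O)\ll R$.
\end{prop}

\begin{proof}
We use the maximum norm on $H$ and the induced metric on $H/\Lambda$. If $u\neq\pm 1$ is a unit, then $\Tr(u^2)>n$ by the inequality of arithmetic and geometric means, and so $\Tr(u^2)\geq n+1$. Hence every non-zero element of $\Lambda$ has norm at least $\delta=\log(1+1/n)<1$.

Choose a maximal set of points of $H/\Lambda$ with mutual distances at least $\delta$. The open balls of radius $\delta/2$ around them are disjoint, and each has the same volume as a ball of this radius in $H$. The number of the chosen points is therefore $O(R)$. Every class is at distance less than $1$ from one of them, and Lemma \ref{lem:local} allows at most $7^{n^2}$ perfect classes for each.
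\end{proof}

For the lower bound, we estimate the size of the set of forms for which a given vector is minimal.

\begin{lemma}\label{lem:volume}
Let $\mathcal M$ be a set of minimal vectors of unary forms, and suppose that every unary form has a minimal vector in $\O^{\times}\mathcal M$. Then
\begin{equation}\label{eq:volume}
2^{n-1}(n-1)!\,R\leq\sum_{x\in\mathcal M}\left(\log\frac{n^n\Delta}{N(x)^2}\right)^{n-1},
\end{equation}
and all the logarithms are non-negative. Moreover, there is such a set with $|\mathcal M|\leq 7^nP(\O)$.
\end{lemma}

\begin{proof}
Put $V(x)=\{t\in H;\;x\in\Min(e^t)\}$. For $t\in H$, Minkowski's theorem provides a non-zero $x'\in\O$ with $e^{t_i/2}|\sigma_i(x')|\leq\Delta^{1/(2n)}$ for all $i$, so $\mu(e^t)\leq n\Delta^{1/n}$. Consequently, for $t\in V(x)$, the numbers
\[
s_i=\log(n\Delta^{1/n})-t_i-2\log|\sigma_i(x)|
\]
are non-negative, and their sum is $L(x)=\log(n^n\Delta/N(x)^2)$. Thus $L(x)\geq 0$ for $x\in\mathcal M$, and $V(x)$ lies in a simplex of volume $\sqrt n\,L(x)^{n-1}/(n-1)!$. Since $V(ux)=V(x)-2\Log(u)$ for every unit $u$, the sets $V(x)$ with $x\in\mathcal M$ cover $H/\Lambda$. Comparing volumes, we obtain (\ref{eq:volume}).

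By Lemma \ref{lem:perfect}, we can form $\mathcal M$ by taking the minimal vectors of one perfect form from each class. Each of these forms has at most $7^n$ minimal vectors by Lemma \ref{lem:local}.
\end{proof}

\begin{prop}\label{prop:lower}
We have $P(\O)\gg R/(\log\Delta)^{n-1}$. If $\O$ is unit reducible, then $P(\O)\ll R\ll(\log\Delta)^{n-1}$.
\end{prop}

\begin{proof}
Since $|N(x)|\geq 1$ and $\Delta\geq 2$, every term of the sum in (\ref{eq:volume}) is $O((\log\Delta)^{n-1})$. This proves the first claim. For the second one, take $\mathcal M=\{1\}$ and use Proposition \ref{prop:upper}.
\end{proof}

For fields of a fixed degree, the class number $h$ satisfies $hR\ll\sqrt\Delta(\log\Delta)^{n-1}$ by Landau \cite{La}, and $hR=\Delta^{1/2+o(1)}$ by the Brauer--Siegel theorem \cite{Br}. The two propositions thus have the following consequence.

\begin{cor}\label{cor:class}
As $K$ runs over the totally real fields of degree $n$, we have
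\[
P(\O_K)\ll\frac{\sqrt\Delta(\log\Delta)^{n-1}}{h}\qquad\text{and}\qquad P(\O_K)=\frac{\Delta^{1/2+o(1)}}{h}.
\]
Only finitely many of these fields are unit reducible and have a given class number.
\end{cor}

\section{Ankeny--Brauer--Chowla orders}\label{Sec:ABC}

Now let $f(x)=(x-a_1)\cdots(x-a_n)-1$, where $a_i\in\Z$ and $|a_i-a_j|\geq 6$ for $i\neq j$. Fields generated by such polynomials were used by Ankeny, Brauer and Chowla \cite{ABC} because of their small regulators. The corresponding lattices were studied by Cassels \cite{Ca} and Shapira \cite{Sh}, whose work exploits their closeness to rectangular lattices when the parameters are large. Lemma \ref{lem:chain} below is a version of this phenomenon which is uniform in $n$ and in the parameters. The units in the cubic case were determined by Thomas \cite{Th}.

The polynomial $f$ is irreducible by a classical argument. If $f=f_1f_2$ with monic $f_1,f_2\in\Z[x]$ of degrees less than $n$, then $f_1(a_i)=-f_2(a_i)=\pm1$ for all $i$. This forces $f_1+f_2=0$, which is impossible for monic polynomials. Further, the values of $f+1$ at $a_j-\frac12$ and $a_j+\frac12$ have opposite signs and absolute values greater than $1$. Hence a root $\rho$ of $f$ generates a totally real field, and we can label its embeddings so that $|\sigma_j(\rho)-a_j|<\frac12$.

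We put $\O=\Z[\rho]$ and $\varepsilon_i=\rho-a_i$. Then
\begin{equation}\label{eq:units}
\varepsilon_1\cdots\varepsilon_n=1\qquad\text{and}\qquad|\sigma_j(\varepsilon_i)|>\frac{11}{2}\quad\text{for }i\neq j.
\end{equation}
It follows that
\begin{equation}\label{eq:relations}
\varepsilon_1^{m_1}\cdots\varepsilon_n^{m_n}=\pm1\quad\text{only if}\quad m_1=\dots=m_n.
\end{equation}
Indeed, after subtracting the least exponent $m_j$ from all of them, the left side has absolute value greater than $1$ under $\sigma_j$ unless all the exponents vanish. Let $\Gamma$ be the group generated by $\varepsilon_1,\dots,\varepsilon_n$.

\subsection{Perfect forms}

By a \textit{chain}, we mean a set $C=\{u_0,\dots,u_{n-1}\}$ with
\[
u_k=u_0\,\varepsilon_{\pi(1)}\cdots\varepsilon_{\pi(k)},
\]
where $u_0\in\Gamma$ and $\pi$ is a permutation of $\{1,\dots,n\}$. Sets of this shape also generate the cones in Colmez's fundamental domains \cite{Co}. Since $u_n=u_0$, a chain can be read cyclically from any of its elements.

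\begin{lemma}\label{lem:chain}
Every chain $C$ is a $\Z$-basis of $\O$, and there is a perfect form $y_C$ with $\mu(y_C)=1$ and $\Min(y_C)=\pm C$.
\end{lemma}

\begin{proof}
After multiplying by a unit and relabeling the $a_i$, we can assume that $C$ consists of the elements $e_k=\varepsilon_1\cdots\varepsilon_{k-1}$, $1\leq k\leq n$. As $e_k$ is a monic polynomial in $\rho$ of degree $k-1$, they form a basis.

Consider the matrix $M$ with entries $m_{jk}=\sigma_j(e_k)/\sigma_j(e_j)$. Its diagonal entries are equal to $1$, and
\[
\frac{e_j}{e_k}=\left\{
\begin{array}{ll}
\varepsilon_k\cdots\varepsilon_{j-1}&\text{ if }k<j,\\
\varepsilon_k\cdots\varepsilon_n\,\varepsilon_1\cdots\varepsilon_{j-1}&\text{ if }k>j.
\end{array}\right.
\]
Neither product contains $\varepsilon_j$. Writing $q=\frac{2}{11}$, we thus get from (\ref{eq:units}) that
\begin{equation}\label{eq:entries}
|m_{jk}|\leq q^l\quad\text{if }j-k\equiv l\pmod n\text{ and }1\leq l\leq n-1.
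\end{equation}
For $y\in\R^n$, put $w_j=y_j\sigma_j(e_j)^2$. If $x=\sum_kc_ke_k$, then
\begin{equation}\label{eq:gram}
Q_y(x)=\sum_{j=1}^nw_j(Mc)_j^2.
\end{equation}

The conditions $Q_y(e_1)=\dots=Q_y(e_n)=1$ read $w=\mathbf 1-Ew$, where $\mathbf 1=(1,\dots,1)$, $E_{kk}=0$ and $E_{kj}=m_{jk}^2$ for $j\neq k$. By (\ref{eq:entries}), the row sums of the non-negative matrix $E$ are at most $q^2/(1-q^2)=\frac{4}{117}$. In particular, $I+E$ is invertible, i.e., $e_1^2,\dots,e_n^2$ are linearly independent. Moreover, $w\mapsto\mathbf 1-Ew$ is a contraction in the maximum norm which maps $[0,1]^n$ into $[\frac{113}{117},1]^n$. Its fixed point therefore has all the coordinates at least $\frac{113}{117}$, and we let $y_C$ be the corresponding form.

The matrix $M-I$ is a sum of $n-1$ matrices, the $l$-th of which has one non-zero entry in each row and each column, of absolute value at most $q^l$. Hence its Euclidean operator norm is at most $q/(1-q)=\frac29$. For $c\neq 0$, formula (\ref{eq:gram}) now gives
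\[
Q_{y_C}(x)\geq\frac{113}{117}\left(\frac79\right)^2\sum_{k=1}^nc_k^2>\frac12\sum_{k=1}^nc_k^2.
\]
If $x\in\O$ is non-zero and $x\notin\pm C$, then $\sum_kc_k^2\geq 2$, and so $Q_{y_C}(x)>1$.
\end{proof}

To show that we have found all the perfect forms, we pass between neighboring forms as in Voronoi's algorithm.

\begin{prop}\label{prop:all}
Every perfect unary form over $\O$ with minimum $1$ is equal to $y_C$ for some chain $C$.
\end{prop}

\begin{proof}
First, for every chain $C=\{u_0,\dots,u_{n-1}\}$ and every $k$, there is a chain $C'$ which contains $C\setminus\{u_k\}$ and contains neither $u_k$ nor $-u_k$. To see this, read $C$ cyclically so that $1\leq k\leq n-1$, and interchange $\pi(k)$ and $\pi(k+1)$. This replaces $u_k=u_{k-1}\varepsilon_{\pi(k)}$ by $u_{k-1}\varepsilon_{\pi(k+1)}\neq\pm u_k$ and keeps the other elements.

Let $y$ be perfect with $\mu(y)=1$, and put $\gamma=\sum_{x\in\Min(y)}x^2$, which is totally positive. For every $B>0$, the set $\{y'\in\mathcal R;\;\Tr(\gamma y')\leq B\}$ is a compact subset of $\R_{>0}^n$. By Lemma \ref{lem:local}, it contains only finitely many perfect forms with minimum $1$. We can thus choose a chain $C=\{u_0,\dots,u_{n-1}\}$ for which $\Tr(\gamma y_C)$ is the least possible. Write $\gamma=\sum_k\lambda_ku_k^2$ with $\lambda_k\in\R$, so that $\Tr(\gamma y_C)=\sum_k\lambda_k$.

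Suppose that $\lambda_k<0$ for some $k$, and take $C'$ as above. Lemma \ref{lem:chain} gives $Q_{y_{C'}}(u_k)>1$, and hence
\[
\Tr(\gamma y_{C'})=\sum_{j\neq k}\lambda_j+\lambda_kQ_{y_{C'}}(u_k)<\Tr(\gamma y_C),
\]
contrary to the choice of $C$. So all the $\lambda_k$ are non-negative, and
\[
|\Min(y)|=\Tr(\gamma y)=\sum_k\lambda_kQ_y(u_k)\geq\sum_k\lambda_k=\sum_{x\in\Min(y)}Q_{y_C}(x).
\]
Each term of the last sum is at least $1$, so each is equal to $1$. Since $y$ is perfect, this means that $y=y_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reducible}]
By Lemma \ref{lem:perfect}, Lemma \ref{lem:chain} and Proposition \ref{prop:all}, every minimal vector of a unary form lies in $\pm\Gamma$, and so it is a unit.

Conversely, every unit $u$ is a minimal vector of the form $u^{-2}$, because $\Tr(x^2)\geq n$ for all non-zero $x\in\O$. Hence $\O^{\times}=\pm\Gamma$. As $-1\notin\Gamma$ by (\ref{eq:units}) and (\ref{eq:relations}), the classes of perfect forms correspond to the chains up to multiplication by $\Gamma$.

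The quotient of two distinct elements of a chain is a product of between $1$ and $n-1$ distinct units $\varepsilon_i$. By (\ref{eq:relations}), it is equal to one of the $\varepsilon_i$ only if the two elements are cyclically consecutive. Thus a chain determines the cyclic order $(\pi(1),\dots,\pi(n))$, and two chains differ by a factor from $\Gamma$ exactly when their cyclic orders agree. There are $(n-1)!$ cyclic orders.
\end{proof}

\begin{cor}\label{cor:few}
If $a_i=iT$ with an integer $T\to\infty$, then $P(\O)\asymp R/(\log\Delta)^{n-1}$.
\end{cor}

\begin{proof}
We have just seen that $\varepsilon_1,\dots,\varepsilon_{n-1}$ are fundamental units of $\O$. For $i\neq j$ we have $\log|\sigma_j(\varepsilon_i)|=\log T+O(1)$, and so $\log|\sigma_j(\varepsilon_j)|=-(n-1)\log T+O(1)$. Evaluating the determinant, we get $R\sim n^{n-2}(\log T)^{n-1}$. On the other hand, $\log\Delta\sim n(n-1)\log T$ and $P(\O)=(n-1)!$.
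\end{proof}

\subsection{Maximal orders}

In degree four, a symmetric choice of the $a_i$ splits the discriminant into quadratic factors, which can be handled by an elementary sieve.

\begin{prop}\label{prop:quartic}
Let $t\geq 13$ be odd, put $a=\frac{t+7}{2}$ and $b=\frac{t-5}{2}$, and let $(a_1,a_2,a_3,a_4)=(1-a,1-b,b,a)$. Then $\Z[\rho]$ is a maximal order for infinitely many $t$.
\end{prop}

\begin{proof}
The consecutive differences of the $a_i$ are $6$, $t-6$ and $6$, so our standing assumption holds. Put $\theta=\rho^2-\rho$, $A=a^2-a$ and $B=b^2-b$. Then $(\theta-A)(\theta-B)=1$ and $A-B=6t$, which gives $(\theta-B-3t)^2=9t^2+1$. Let $F=\Q(\theta)$. Since $1+4A=(t+6)^2$ and $1+4B=(t-6)^2$, we have
\[
N_{F/\Q}(1+4\theta)=(1+4A)(1+4B)-16=(t^2-32)(t^2-40).
\]

Assume that $9t^2+1$, $t^2-32$ and $t^2-40$ are square-free. As $9t^2+1\equiv 2\pmod 4$, we get $\O_F=\Z[\theta]$. Hence $\Z[\rho]=\O_F+\O_F\rho$, and its discriminant over $\O_F$ is $1+4\theta$. The numbers $t^2-32$ and $t^2-40$ are odd and differ by $8$, so the norm of $1+4\theta$ is square-free. This discriminant is therefore not divisible by the square of any prime ideal, and $\Z[\rho]$ is maximal.

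It remains to count the odd $t\leq T$ for which one of the three numbers is divisible by $p^2$, where $p\leq 3T+1$ is a prime. This never happens for $p=2$. For $p=3$, it happens in two residue classes modulo $9$, both coming from $t^2-40$. For $p\geq 5$, it happens in at most six residue classes modulo $p^2$. There are $o(T)$ primes to consider, and
\[
\frac29+\sum_{p\geq5}\frac{6}{p^2}<\frac29+\sum_{\substack{m\geq 5\\ m\text{ odd}}}\frac{6}{m^2-1}=\frac{35}{36}.
\]
Thus at least $\frac{1}{72}T-o(T)$ odd values $t\leq T$ satisfy our assumption.
\end{proof}

For general $n$, we use a theorem of Granville \cite[Theorem 1]{Gr}: if the $abc$ conjecture holds, $D\in\Z[t]$ has no repeated roots, and no prime divides all the values of $D$, then $D(t)$ is square-free for infinitely many positive integers $t$.

\begin{lemma}\label{lem:disc}
Let $T$ be a sufficiently large multiple of $(2n)!$, and put $g(x)=\prod_{i=1}^{n-1}(x-iT)$. Then the discriminant $D(t)$ of $g(x)(x-t)-1$ has degree $2n-2$ and no repeated roots, and no prime divides all its values.
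\end{lemma}

\begin{proof}
Over any field, $\xi$ is a multiple root of $g(x)(x-t)-1$ if and only if
\begin{equation}\label{eq:critical}
g(\xi)\neq0,\qquad g(\xi)^2+g'(\xi)=0,\qquad t=\xi-\frac{1}{g(\xi)}.
\end{equation}
Hence at most $2n-2$ values of $t$ give a multiple root, and no prime $p>2n-2$ divides all the values of $D$. If $p\leq 2n-2$, then $p\mid T$, and our polynomial is congruent to $x^n-tx^{n-1}-1$ modulo $p$. This is separable for $t=0$ if $p\nmid n$, and for $t=1$ if $p\mid n$.

The coefficients of $g(x)(x-t)-1$ are linear in $t$, so $\deg D\leq 2n-2$. It thus suffices to find $2n-2$ distinct complex values of $t$ satisfying (\ref{eq:critical}). Let $G(X)=\prod_{i=1}^{n-1}(X-i)$ and $\tau=T^{-n/2}$, fix $1\leq i\leq n-1$, and write $\xi=T(i+\tau z)$. The middle condition in (\ref{eq:critical}) becomes
\[
\left(\frac{G(i+\tau z)}{\tau}\right)^2+G'(i+\tau z)=0.
\]
The left side is a polynomial in $\tau$ and $z$. For $\tau=0$, it has two simple roots $\pm z_i$, where $z_i^2=-1/G'(i)$. For small $\tau$, it therefore has roots $z=\pm z_i+O(\tau)$, and these give
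\[
\frac tT=i+\tau z-\frac{\tau^2}{G(i+\tau z)}=i\pm2\tau z_i+O(\tau^2).
\]
These $2n-2$ numbers are distinct if $T$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
For $n=4$, Proposition \ref{prop:quartic} supplies infinitely many maximal orders satisfying the assumptions of Theorem \ref{thm:reducible}. For arbitrary $n$, take $a_i=iT$ for $i<n$ and $a_n=t\geq nT$, with $T$ as in Lemma \ref{lem:disc}. Under the $abc$ conjecture, the discriminant $D(t)$ of $\Z[\rho]$ is square-free for infinitely many $t$, and then $\Z[\rho]$ is maximal. In both cases the discriminants tend to infinity, so we obtain infinitely many fields.
\end{proof}

\section{Orders with many perfect forms}\label{Sec:Many}

Our last goal is to show that Proposition \ref{prop:upper} is sharp. Fix a prime $\ell\equiv1\pmod{2n}$ and an odd prime $p$ which is a primitive root modulo $\ell$. The subfield $K$ of degree $n$ of the $\ell$-th cyclotomic field is totally real, and $p$ is inert in it. Since $K$ and $p$ are chosen once for each $n$, implied constants may depend on them. For $k\geq 0$, put
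\[
\O_k=\Z+p^k\O_K.
\]
Let $R_k$ be the regulator of $\O_k$ and $\Delta_k=p^{2k(n-1)}\Delta_0$ its discriminant. The group $\O_k^{\times}$ is the kernel of the natural map from $\O_K^{\times}$ to
\[
G_k=(\O_K/p^k\O_K)^{\times}\big/(\Z/p^k\Z)^{\times}.
\]
We have $|G_0|=1$ and $|G_k|=\frac{p^n-1}{p-1}p^{(k-1)(n-1)}$ for $k\geq1$. Therefore
\begin{equation}\label{eq:index}
[\O_l^{\times}:\O_k^{\times}]\leq\frac{|G_k|}{|G_l|}\leq2p^{(k-l)(n-1)}\qquad\text{for }0\leq l\leq k.
\end{equation}

\begin{lemma}\label{lem:regulator}
We have $R_k\asymp\sqrt{\Delta_k}$.
\end{lemma}

\begin{proof}
Since $R_k=[\O_K^{\times}:\O_k^{\times}]R_0$, the upper bound follows from (\ref{eq:index}).

Let $\O_{K,p}=\O_K\otimes\Z_p$. The $p$-adic logarithm is an isomorphism from $1+p\O_{K,p}$ to $p\O_{K,p}$ which maps $1+p^k\O_{K,p}$ onto $p^k\O_{K,p}$ for $k\geq1$, and $1+p\Z_p$ onto $p\Z_p$. Let $U$ be the group of units of $\O_K$ congruent to $1$ modulo $p$, and let $L$ be the $\Z_p$-module spanned by their logarithms. Brumer \cite{Bru} proved Leopoldt's conjecture for abelian fields, which says that $L$ has rank $n-1$. The units in $U$ have norm $1$, so the elements of $L$ have trace zero. Hence $L+p\Z_p$ has a finite index $J$ in $p\O_{K,p}$. For $k\geq1$, the image of $U$ in $G_k$ is isomorphic to
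\[
(L+p\Z_p+p^k\O_{K,p})\big/(p\Z_p+p^k\O_{K,p}),
\]
which has at least $p^{(k-1)(n-1)}/J$ elements. This gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:norms}
Uniformly in $k\geq0$ and $X>0$, there are $O(X)$ non-zero elements $x\in\O_k$ with $|N(x)|\leq X$, up to multiplication by $\O_k^{\times}$.
\end{lemma}

\begin{proof}
Write $x=p^jx'$ with $x'\in\O_K\setminus p\O_K$. Then $x'\in\O_l$, where $l=\max\{k-j,0\}$. If two such elements $x'$ generate the same ideal of $\O_K$, then their quotient is a unit with trivial image in $G_l$, so it lies in $\O_l^{\times}$. By (\ref{eq:index}), the number $j$ and the ideal $x'\O_K$ thus leave at most $2p^{j(n-1)}$ possibilities for $x$ modulo $\O_k^{\times}$. The norm of this ideal is at most $Xp^{-jn}$, and $\O_K$ has $O(Xp^{-jn})$ such ideals. The total number is therefore $O\big(X\sum_{j\geq0}p^{-j}\big)=O(X)$.
\end{proof}

These two lemmas imply that vectors of small norm account for only a small part of the sum in (\ref{eq:volume}).

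\begin{prop}\label{prop:many}
We have $P(\O_k)\gg R_k$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:volume} to $\O_k$ with $|\mathcal M|\leq7^nP(\O_k)$, and put $B=n^{n/2}\sqrt{\Delta_k}$. We get $|N(x)|\leq B$ for all $x\in\mathcal M$, and
\[
R_k\leq\sum_{x\in\mathcal M}\left(\log\frac{B}{|N(x)|}\right)^{n-1}.
\]
We can assume that no two elements of $\mathcal M$ differ by a factor from $\O_k^{\times}$. By Lemmas \ref{lem:norms} and \ref{lem:regulator}, for each integer $i\geq0$ there are $O(e^{-i}R_k)$ elements $x\in\mathcal M$ with $e^{-i-1}B<|N(x)|\leq e^{-i}B$. So the terms with $|N(x)|\leq e^{-m}B$ contribute
\[
O\Big(R_k\sum_{i\geq m}e^{-i}(i+1)^{n-1}\Big).
\]
This is at most $R_k/2$ for a suitable integer $m$ independent of $k$. Each of the other terms is at most $m^{n-1}$, and hence $R_k/2\leq m^{n-1}7^nP(\O_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The two inequalities are Propositions \ref{prop:lower} and \ref{prop:upper}. The first one is attained, up to a constant, by the orders from Corollary \ref{cor:few}. By Proposition \ref{prop:many} and Lemma \ref{lem:regulator}, the orders $\O_k$ satisfy $P(\O_k)\asymp R_k\asymp\sqrt{\Delta_k}$.
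\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} N. C. Ankeny, R. Brauer and S. Chowla, \textit{A note on the class-numbers of algebraic number fields}, Amer. J. Math. 78, 51--61 (1956).

\bibitem{Ba} R. Bacher, \textit{On the number of perfect lattices}, J. Th\'eor. Nombres Bordeaux 30, 917--945 (2018).

\bibitem{Br} R. Brauer, \textit{On the zeta-functions of algebraic number fields}, Amer. J. Math. 69, 243--250 (1947).

\bibitem{Bru} A. Brumer, \textit{On the units of algebraic number fields}, Mathematika 14, 121--124 (1967).

\bibitem{Ca} J. W. S. Cassels, \textit{The product of $n$ inhomogeneous linear forms in $n$ variables}, J. London Math. Soc. 27, 485--492 (1952).

\bibitem{Co} P. Colmez, \textit{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. 91, 371--389 (1988).

\bibitem{Gr} A. Granville, \textit{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices 1998(19), 991--1009 (1998).

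\bibitem{Ko} M. Koecher, \textit{Beitr\"age zu einer Reduktionstheorie in Positivit\"atsbereichen I}, Math. Ann. 141, 384--432 (1960).

\bibitem{La} E. Landau, \textit{Absch\"atzungen von Charaktersummen, Einheiten und Klassenzahlen}, Nachr. Ges. Wiss. G\"ottingen Math.-Phys. Kl., 79--97 (1918).

\bibitem{LPL} A. Leibak, C. Porter and C. Ling, \textit{Unit reducible fields and perfect unary forms}, arXiv:2207.06385.

\bibitem{PM} C. Porter and A. Mendelsohn, \textit{An upper bound on the number of classes of perfect unary forms in totally real number fields}, arXiv:2208.03304.

\bibitem{PSLL} C. Porter, P. Sarti, C. Ling and A. Leibak, \textit{Unit reducible cyclotomic fields}, arXiv:2311.16870.

\bibitem{Sh} U. Shapira, \textit{Full escape of mass for the diagonal group}, Int. Math. Res. Not. 2017(15), 4704--4731 (2017).

\bibitem{Th} E. Thomas, \textit{Fundamental units for orders in certain cubic number fields}, J. Reine Angew. Math. 310, 33--55 (1979).

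\bibitem{To} A. de la Torre Dur\'an, \textit{Perfect forms and torsion bounds in algebraic $K$-theory over totally real and CM fields}, arXiv:2611.06300.

\bibitem{Vo} G. Voronoi, \textit{Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Premier m\'emoire}, J. Reine Angew. Math. 133, 97--178 (1908).

\bibitem{vW} W. P. J. van Woerden, \textit{An upper bound on the number of perfect quadratic forms}, Adv. Math. 365, 107031 (2020).

\bibitem{Ya} D. Yasaki, \textit{Perfect unary forms over real quadratic fields}, J. Th\'eor. Nombres Bordeaux 25, 759--775 (2013).

\end{thebibliography}

\end{document}
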